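\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\begin{document}

\title{A Flat Amplified Spectrum of Primordial Gravitational Waves from a Self-Tuned Kinetic Scalar in $F(R)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that metric $F(R)$ gravity with a canonical scalar field can amplify the inflationary gravitational wave spectrum by a large, frequency-independent factor while the Universe keeps expanding as in a radiation era. The mechanism operates in ghost-free, non-tachyonic theories in which $F_R$ rises by a large amount over a small range of curvature. For an exponential potential of arbitrary slope $\delta$, $F_R$ is attracted to $\Phi_r+4/\delta^2$, where $\Phi_r$ is the value set by radiation alone. It returns to $\Phi_r$ once the potential ends and the scalar becomes purely kinetic. We prove, without a WKB approximation, that the spectrum is multiplied by $1+4/(\delta^2\Phi_r)$, with errors that decay as powers of frequency away from the edges of the band. The plateau carries log-periodic ripples of universal period. We also show that the amplification $e^{23}$ reported earlier for a kinetic scalar cannot be produced by the function $F(R)$ used there. An explicit model gives $h_0^2\Omega_{\rm gw}\simeq 2\times10^{-12}$ across the DECIGO and Einstein Telescope bands, with a rising edge in the LISA band.
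\end{abstract}

\maketitle

\section{Introduction}

LISA, DECIGO and the Einstein Telescope \cite{LISA,DECIGO,ET} will search for a stochastic gravitational wave background from millihertz to kilohertz frequencies. Inflationary tensor modes in this range re-entered the Hubble horizon long before nucleosynthesis, so their spectrum records an epoch about which little is known. The difficulty is the amplitude. Inflation driven by an $R^2$ term \cite{Starobinsky} and followed by an ordinary radiation era gives only $h_0^2\Omega_{\rm gw}\sim4\times10^{-18}$.

Oikonomou \cite{source} proposed that a kinetic scalar with a small exponential potential raises this spectrum in $F(R)$ gravity by the flat factor $e^{23}$. The factor was obtained by integrating the WKB friction term of Refs.~\cite{Nishizawa,OOF} numerically, and related flat enhancements were reported in Refs.~\cite{OO,Oflat}. We shall see that for the function used in Ref.~\cite{source} this factor is smaller than $5$ at all curvatures below the inflationary scale. It is therefore necessary to ask again whether such a signal can arise in this class of theories.

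The established route to amplification is a stiff era \cite{Giovannini,BoyleBuonanno,FigueroaTanin}, which may follow an earlier phase with a different equation of state \cite{Co,Gouttenoire}. Modified expansion rates have similar effects \cite{Bernal}. In metric $F(R)$ gravity, Nishizawa and Motohashi \cite{NM} found a stiff era and a spectrum rising as $f$ in the model of Appleby, Battye and Starobinsky \cite{ABS,MN}. The closest earlier result to ours is the hyperkination scenario of S\'anchez L\'opez, Dimopoulos, Karam and Tomberg \cite{hyper}. There a quartic kinetic term generated by Palatini $R^2$ gravity gives a flat raised plateau, and ordinary kination follows. More recently, a DBI kinetic term has been used to soften the stiff slope \cite{DBI}. In Einstein gravity, an amplification by a factor $A$ needs an expansion rate about $\sqrt A$ times the standard one at the same temperature.

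In this work we obtain a flat plateau in metric $F(R)$ gravity with a canonical scalar. To our knowledge, the following features are new. The flatness is enforced by an attractor for every slope of the potential. The expansion rate at a given temperature differs from the standard one only by a constant factor, which can be of order one however large $A$ is. The height of the plateau is given in closed form with a uniform error bound, and its approach to flatness has a universal oscillatory signature.

We build on three known ideas: the flat region of the scalaron potential, on which $a\propto t^{1/2}$ \cite{ABS,MN}; the scaling solutions of exponential potentials \cite{Wetterich,FJ,CLW}; and the screening of an energy density by a growing Planck mass, which goes back to Dolgov \cite{Dolgov}.

Section II introduces the theory and establishes the attractor and the exit from it. Section III re-examines the WKB factor, derives the spectrum and evaluates it for an explicit model. Section IV summarizes the results and their limitations.

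\section{Inflation and the Self-Tuned Era in Kinetic Scalar $F(R)$ Gravity}

We set the reduced Planck mass $M_p=1$ and consider
\begin{equation}
\mathcal S=\int d^4x\sqrt{-g}\left[\frac12F(R)-\frac12\partial^\mu\phi\,\partial_\mu\phi-V(\phi)+\mathcal L_m\right]
\end{equation}
on a flat Friedmann--Robertson--Walker background, with a radiation fluid $\rho_r\propto a^{-4}$. Write $\Phi=F_R$ and $W=RF_R-F$, so that $dW=R\,d\Phi$. Let $\rho=\rho_r+\rho_\phi$ and $P$ be the total density and pressure of radiation and scalar. With $N=\ln a$ and a subscript $N$ denoting $d/dN$, the definition of $R$, the Friedmann equation and the scalar equation read
\begin{align}
&(\ln H)_N=-2+\epsilon, && \epsilon\equiv\frac{R}{6H^2},\label{eqH}\\
&\Phi_N+\Phi=S, && S\equiv\frac{\rho+W/2}{3H^2},\label{eqPhi}\\
&\phi_{NN}+(1+\epsilon)\phi_N+\frac{V_{,\phi}}{H^2}=0.\label{eqphi}
\end{align}
For $H>0$ these form a closed system.

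We assume that $F$ is smooth, that $F(0)=0$, and that $F_R>0$ and $F_{RR}>0$ on an interval $0\le R\le R_c$. The two inequalities exclude a ghost graviton and a tachyonic scalaron. We call the range
\begin{equation}
\Phi_-\equiv F_R(0)\le\Phi\le F_R(R_c)\equiv\Phi_+
\end{equation}
the \emph{window}. Convexity of $F$ gives $0\le W\le R_c\Phi$ there. The case of interest is a wide window with $R_c\ll H^2$.

An explicit example is
\begin{equation}\label{example}
F=(1-g)R+g\Delta\ln\frac{\cosh(R/\Delta-b)}{\cosh b}+\frac{R^2}{6M^2}
+\frac B2\left[R+\frac{R_c}{200}\ln\frac{\cosh(200R/R_c-100)}{\cosh100}\right].
\end{equation}
The first three terms are the model of Ref.~\cite{ABS}, with $\Delta$ fixed by the dark energy scale. We take $g=0.35$ and $b=10$, which lie in its allowed range \cite{NM}. The last term adds a smooth step of height $B$ to $F_R$ at $R=R_c/2$, and it changes $F_R$ by less than $Be^{-100}$ for $R\le R_c/4$. Thus $F_{RR}>0$ everywhere, $\Phi_-\simeq0.3$ and $\Phi_+\simeq1+B$.

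For $R\gg R_c$ the Einstein frame potential of this model is
\begin{equation}
\frac{W}{2\Phi^2}\simeq\frac34M^2\left(1-\frac{\Phi_+}{\Phi}\right)^2 .
\end{equation}
This is the Starobinsky potential with a shifted canonical field. If $\phi$ is subdominant during inflation, the usual predictions $n_{\mathcal S}\simeq1-2/N_*$ and $r\simeq12/N_*^2$ therefore hold, with $N_*$ the number of $e$-foldings.

The scalar potential is any smooth, non-negative, non-increasing function with
\begin{equation}\label{potential}
V=V_0e^{-\delta\phi}\quad(\phi\le\phi_1),\qquad V=0\quad(\phi\ge\phi_1+1/\delta),
\end{equation}
where $\delta>0$ is arbitrary.

We start at a time $a=a_i$ after inflation, with $\Phi$ in the window, and define
\begin{equation}\label{defs}
\Phi_r=\frac{\rho_r(a_i)}{3H_i^2},\qquad\Phi_*=\frac4{\delta^2},\qquad\Phi_P=\Phi_r+\Phi_*,\qquad
\vartheta=\frac{R_c}{H_i^2}\left(\frac a{a_i}\right)^4 .
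\end{equation}
Equation (\ref{eqH}) is equivalent to $(a^4H^2)_N=a^4R/3$. As long as $\Phi$ stays in the window, it follows that
\begin{equation}\label{rigid}
1\le\frac{a^4H^2}{a_i^4H_i^2}\le1+\frac\vartheta{12},\qquad0\le\epsilon\le\frac\vartheta6,\qquad0\le\frac W{6H^2}\le\frac{\vartheta\Phi}6 .
\end{equation}
For $\vartheta\ll1$ the Universe thus expands as $a\propto t^{1/2}$ whatever it contains. The scalar evolves as a test field even when it dominates the energy, and Eq.~(\ref{eqPhi}) becomes a linear equation for $\Phi$.

On the exponential part of the potential, set $p=\delta\phi_N/4$ and $q=\delta^2V/(4H^2)$. Then
\begin{equation}\label{pq}
p_N=q-(1+\epsilon)p,\qquad q_N=q\,(4-4p-2\epsilon),\qquad\frac{\rho_\phi}{3H^2}=\Phi_*\frac{2p^2+q}3 .
\end{equation}
The slope $\delta$ has dropped out of the evolution equations. For $\vartheta=0$ there is an exact solution $p=q=1$, $\Phi=\Phi_P$, on which the kinetic energy is twice the potential energy. We now show that it attracts and that the exit from it is regular.

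Fix any $K>1$ and consider initial data with $H_i>0$, $\Phi_r>0$ and
\begin{equation}\label{data}
|p_i|\le K,\qquad K^{-1}\le q_i\le K,\qquad K^{-1}\le\Phi_i/\Phi_P\le K .
\end{equation}
Below, $C$ and the constants implied by $O(\cdot)$ depend only on $K$. They do not depend on $F$, $\delta$, $\Phi_r$ or the duration of the era.

\medskip
\noindent\textbf{Result 1.} \emph{There are constants $\vartheta_0\le1$, $n_0$ and $C_0$, depending only on $K$, with the following property. Suppose that $\delta(\phi_1-\phi_i)\ge n_0$, $\Phi_-\le0.9\min(\Phi_i,\Phi_r)$ and $\Phi_+\ge C_0\Phi_P$. Then, as long as $\vartheta\le\vartheta_0$, $\Phi$ stays in the window and Eq.~(\ref{rigid}) holds. If $a_1$ is the scale factor at which $\phi$ first reaches $\phi_1$, then}
\begin{align}
|p-1|+|q-1|+\left|\frac\Phi{\Phi_P}-1\right|&\le C\left[\left(\frac{a_i}a\right)^{1/2}+\vartheta\right]&&(a\le a_1),\label{attract}\\
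|\Phi-\Phi_r|&\le C\left[\Phi_P\frac{a_1}a+\vartheta\,\Phi_r\right]&&(a\ge a_1).\label{return}
\end{align}
\emph{For $a\ge2a_1$ the scalar is purely kinetic.}

\medskip
\noindent\emph{Proof.} We derive the estimates assuming that $\Phi$ is in the window, and check at the end that they keep it there.

Consider first $a\le a_1$, and let $L=2(p-1)^2+q-1-\ln q$. Its sublevel sets are compact in the half-plane $q>0$. From Eq.~(\ref{pq}),
\begin{equation}
L_N=-4(p-1)^2-2\epsilon\,[2p(p-1)+q-1]\le-4(p-1)^2+3\epsilon .
\end{equation}
Since $\int\epsilon\,dN\le\vartheta/24$, the orbit remains in a compact set that depends only on $K$.

For $\epsilon=0$, the only invariant subset of the line $p=1$ is the point $(1,1)$. By LaSalle's principle every orbit tends to this point, uniformly on compact sets. The linearization there has the distinct eigenvalues $\sigma$ and $\bar\sigma$, where
\begin{equation}\label{sigma}
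\sigma^2+\sigma+4=0,\qquad\sigma=\frac{-1+i\sqrt{15}}2 .
\end{equation}

Now let $y=(p-1,q-1)$ and choose a small $d>0$. If $\vartheta_0$ is small enough, continuous dependence on $\epsilon$ gives $|y(N_0)|\le d$ at a time $N_0$ with $N_0-N_i\le C$. Variation of constants yields
\begin{equation}
|y(N)|\le C\,d\,e^{-(N-N_0)/2}+C\int_{N_0}^Ne^{-(N-N')/2}\left(|y|^2+\vartheta\right)dN' .
\end{equation}
Insert the trial bound $|y|\le C_1[d\,e^{-(N-N_0)/2}+\vartheta]$. The quadratic term then contributes at most $4CC_1^2[d^2e^{-(N-N_0)/2}+\vartheta^2]$. The trial bound is therefore improved if $C_1$ is large and $d,\vartheta_0$ are small, which proves Eq.~(\ref{attract}) for $p$ and $q$.

By Eqs.~(\ref{rigid}) and (\ref{pq}),
\begin{equation}\label{Sform}
S=\Phi_r\,[1+O(\vartheta)]+\Phi_*\frac{2p^2+q}3+O(\vartheta\Phi).
\end{equation}
Equation (\ref{eqPhi}) and Gronwall's inequality give $C^{-1}\le\Phi/\Phi_P\le C$. Hence $S/\Phi_P-1=O[(a_i/a)^{1/2}+\vartheta]$, and integrating Eq.~(\ref{eqPhi}) completes the proof of Eq.~(\ref{attract}). Integrating $p$ also gives
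\begin{equation}\label{duration}
\ln(a_1/a_i)=\tfrac14\,\delta(\phi_1-\phi_i)+O(1).
\end{equation}
For large $n_0$ and small $\vartheta_0$ we therefore have $p\ge3/4$ and $S\le5\Phi$ at $a_1$.

Next take $a\ge a_1$. Because $V_{,\phi}\le0$, the quantity $a^3\dot\phi$ cannot decrease, so
\begin{equation}
\phi_N\ge\frac3\delta\,\frac{a_1}a\left(1+\frac\vartheta{12}\right)^{-1/2}.
\end{equation}
The field has thus advanced by more than $1/\delta$ when $a=2a_1$, and $V=0$ from then on. The density $\rho_\phi$ never increases, and it falls as $a^{-6}$ after $2a_1$. Consequently
\begin{equation}
\frac{\Phi_r}{1+\vartheta/12}\le S\le\Phi_r+C\Phi_*\frac{a_1^2}{a^2}+\frac{\vartheta\Phi}6 .
\end{equation}
Integrating $(a\Phi)_N=aS$ from $a_1$ gives
\begin{equation}
\frac{\Phi_r(1-a_1/a)}{1+\vartheta/12}\le\Phi\le e^{\vartheta/24}\left[\Phi_r+C\Phi_P\frac{a_1}a\right],
\end{equation}
which implies Eq.~(\ref{return}).

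Finally, in both stages $\Phi\le C\Phi_P$, with $C$ independent of $C_0$. Also $S\ge12\Phi_r/13$ throughout, so $\Phi\ge\frac{12}{13}\min(\Phi_i,\Phi_r)$. Choosing $C_0>C$ keeps $\Phi$ strictly inside the window. $\square$

\medskip
By Eq.~(\ref{duration}), the plateau and the exit both occur at $\vartheta\le\vartheta_0$ when $R_c$ is small enough.

The exit is elementary if the solution is on the attractor and the potential drops to zero abruptly at $\phi_1$. For $\vartheta=0$ one has $S=\Phi_r+\Phi_*a_1^2/a^2$ after the drop, and
\begin{equation}\label{sharp}
\Phi=\Phi_r+\Phi_*\left(\frac{2a_1}a-\frac{a_1^2}{a^2}\right).
\end{equation}
This last stage is a Brans--Dicke solution with a massless field, of the kind studied in Ref.~\cite{MW}. For the same data at $a_1$, a non-zero $\vartheta$ multiplies Eq.~(\ref{sharp}) by a factor between $(1+\vartheta/12)^{-1}$ and $e^{\vartheta/24}$. Since $S\ge0$, no solution lets $\Phi$ fall faster than $1/a$, and Eq.~(\ref{sharp}) is within a factor of two of this fastest possible return.

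Both the potential and the scalaron are needed. Without the potential, $\Phi-\Phi_r$ is a combination of $a^{-1}$ and $a^{-2}$ and has no plateau. In Einstein gravity, a dominant scalar with slope $\lambda$, where $2<\lambda^2<6$, gives the spectral tilt $2(\lambda^2-4)/(\lambda^2-2)$, which vanishes only if $\lambda$ is tuned to $2$. Here the slope in units of the effective Planck mass is $\delta\sqrt\Phi$, and for a dominant scalar the dynamics drives it to $2$.

\section{Energy Spectrum of the Primordial Gravitational Waves for the Self-Tuned Era}

With a prime denoting the derivative with respect to conformal time $\tau$, each tensor mode obeys
\begin{equation}\label{tensor}
h''+2\frac{\tilde a'}{\tilde a}h'+k^2h=0,\qquad\tilde a=a\sqrt\Phi .
\end{equation}

Let us first revisit the WKB treatment. It multiplies the spectrum of general relativity by $e^{-2\mathcal D}$, where $2\mathcal D=\int_0^za_M\,dz'/(1+z')$ and $a_M=(\ln F_R)_N$. As is known from the theory of standard sirens \cite{Amendola,Belgacem}, the integral depends only on its endpoints:
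\begin{equation}\label{endpoint}
e^{-2\mathcal D}=\frac{F_R(z)}{F_R(z=0)} .
\end{equation}
Reference~\cite{source} uses $F=R+R^2/M^2+Re^{u-\chi}$, with $u=3\Lambda/R$ and $\chi=\Lambda^{0.3}R$ in Planck units. Since $1-x\le e^{-x}$ for all real $x$,
\begin{equation}
F_R=1+\frac{2R}{M^2}+(1-u-\chi)\,e^{u-\chi}\le1+\frac{2R}{M^2}+e^{-2\chi}.
\end{equation}
For sub-Planckian curvature, $|\chi|<10^{-30}$. The present-day data of that work have $R>4\Lambda$ and $F_R>1$. Hence $e^{-2\mathcal D}<5$ whenever $|R(z)|\le M^2$, whatever the scalar does. The value $e^{23}$ would require $R>10^9M^2$ at $z=10^{12}$, which is incompatible with a radiation era at that redshift.

We now treat Eq.~(\ref{tensor}) without this approximation. Let $\xi=k/(aH)$, and normalize a mode that is frozen at $a_i$ by $h=1$, $h'=0$. Define
\begin{equation}
\psi=\tilde ah,\qquad E=\psi'^2+k^2\psi^2,\qquad\mathcal A(f)=\frac{3E}{a^4\rho_r}.
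\end{equation}
Well inside the horizon, the energy density of the waves per logarithmic interval is $\mathcal P_hE/(8a^4)$, where $\mathcal P_h$ is the primordial tensor spectrum. Its ratio to $\rho_r$ is therefore $\mathcal A\,\mathcal P_h/24$. An ordinary radiation era has $\mathcal A=1$, so $\mathcal A$ is the amplification factor. If the later evolution conserves entropy, modes that entered above the electroweak scale have today \cite{BoyleBuonanno,Eroncel}
\begin{equation}\label{today}
h_0^2\Omega_{\rm gw}(f)\simeq6.8\times10^{-7}\,\mathcal A(f)\,\mathcal P_h(f).
\end{equation}
Let $f_i$ and $f_1$ be the present frequencies of the modes $k=a_iH_i$ and $k=a_1H_1$.

\medskip
\noindent\textbf{Result 2.} \emph{Under the hypotheses of Result 1, with $\vartheta_0$ reduced if necessary, the following holds at all times with $a\ge a_1$ and $\vartheta\le\vartheta_0$. For $f_1\le f\le f_i/2$,}
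\begin{equation}\label{main}
\left|\ln\frac{\mathcal A(f)}A\right|\le C\left(\frac f{f_i}\right)^{1/2}+10\,\frac{f_1}f,
\qquad A=\frac{\Phi_P}{\Phi_r}=1+\frac4{\delta^2\Phi_r}.
\end{equation}

\medskip
\noindent\emph{Proof.} We first control the background quantities
\begin{equation}
X=\frac S\Phi\ge0,\qquad s=\frac{\tilde a_N}{\tilde a}=\frac{1+X}2,\qquad\eta=\frac{\tilde a''}{\tilde a\,a^2H^2}=s_N+s(s-1+\epsilon).
\end{equation}
Using $\rho_N=-3(\rho+P)$ and $W_N=R\Phi_N$ in Eqs.~(\ref{eqH}) and (\ref{eqPhi}), we obtain
\begin{equation}\label{Xeta}
X_N=X(5-\epsilon-X)-\epsilon-\frac{\rho+P}{H^2\Phi},\qquad
\eta=\frac{10X-X^2-1}4-\frac{\rho+P}{2H^2\Phi}.
\end{equation}
For $a\le a_1$, Eqs.~(\ref{attract}) and (\ref{Sform}) show that both $X-1$ and
\begin{equation}
\frac{\rho+P}{H^2\Phi}-4=\frac{4\Phi_r[1+O(\vartheta)]+4\Phi_*p^2}{\Phi}-4
\end{equation}
are $O[(a_i/a)^{1/2}+\vartheta]$. The same is then true of $\eta$.

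For $a\ge a_1$, the inequality $X_N\le X(5-X)$ preserves $X\le5$. Since $0\le\rho+P\le6H^2\Phi X$, Eq.~(\ref{Xeta}) gives $-s^2\le\eta\le6$, and $s\le3$. In summary,
\begin{equation}\label{etabound}
|\eta|\le C\left[(a_i/a)^{1/2}+\vartheta\right]\quad(a\le a_1),\qquad|\eta|\le9\quad(a\ge a_1).
\end{equation}

We turn to the mode. From $\psi''+(k^2-\tilde a''/\tilde a)\psi=0$ we have $E'=2(\tilde a''/\tilde a)\psi\psi'$. Because $2k|\psi\psi'|\le E$,
\begin{equation}\label{inside}
|(\ln E)_N|\le|\eta|/\xi .
\end{equation}
We use this for $\xi\ge1/2$.

For $\xi\le1/2$, the function $m=-h_N/h$ starts at zero and satisfies
\begin{equation}
m_N=\xi^2+m^2-(X+\epsilon)m .
\end{equation}
At $m=0$ the right side is positive. At $m=\xi^2$ it is at most $5\xi^2/4$, which is less than $(\xi^2)_N=2(1-\epsilon)\xi^2$. Hence $0\le m\le\xi^2$.

Put $\beta=m/s$ and $x=\xi/s$. Since $s\ge1/2$, we have $0\le\beta\le2\xi^2\le1/2$ and $x\le2\xi$. Then $E=\tilde a'^2h^2[(1-\beta)^2+x^2]$, and
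\begin{equation}\label{outside}
\left|\left(\ln\frac E{\tilde a'^2}\right)_{\!N}\right|
=\left|\frac{2\eta}s\,\frac{\beta(1-\beta)-x^2}{(1-\beta)^2+x^2}\right|\le64\,|\eta|\,\xi^2 .
\end{equation}
Initially $0\le\ln(E/\tilde a'^2)\le4\xi_i^2$. Combining Eqs.~(\ref{inside}) and (\ref{outside}), and using $\tilde a'^2=a^4H^2s^2\Phi$, we arrive at
\begin{equation}\label{master}
\left|\ln\mathcal A-\ln\left(\frac{3H^2s^2\Phi}{\rho_r}\right)_{\xi=1/2}\right|
\le4\xi_i^2+64\int_{\xi<1/2}|\eta|\,\xi^2\,dN+\int_{\xi>1/2}\frac{|\eta|}\xi\,dN .
\end{equation}

It remains to insert Eq.~(\ref{etabound}). Here $\xi_i=f/f_i$ and $\xi_1=f/f_1$, and $\xi/a$ is constant up to a factor $1+O(\vartheta_0)$. In particular $(a_i/a)^{1/2}\le C(\xi_i/\xi)^{1/2}$, and $\vartheta\le C\vartheta_0(\xi/\xi_1)^4$ for $a\le a_1$.

The point $\xi=1/2$ lies before $a_1$, so the second logarithm in Eq.~(\ref{master}) equals $\ln A+O(\xi_i^{1/2}+\vartheta_0/\xi_1)$. The parts of the two integrals with $a\le a_1$ are also $O(\xi_i^{1/2}+\vartheta_0/\xi_1)$. The part with $a\ge a_1$ is at most $9/[(1-\vartheta_0/6)\xi_1]$. For small $\vartheta_0$ the coefficients of $1/\xi_1$ sum to at most $10$. $\square$

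\medskip
The height $A$ is thus the ratio of the values of $F_R$ on the plateau and after it. It is unbounded as $\delta\to0$, provided the window is wide enough, and it does not depend on how the potential ends. By Eq.~(\ref{duration}), the plateau spans $\delta(\phi_1-\phi_i)/4+O(1)$ $e$-foldings of frequency. Throughout, $H$ is $\Phi_r^{-1/2}[1+O(\vartheta)]$ times its standard value at the same temperature.

The lower edge can be described more precisely for the abrupt exit (\ref{sharp}). There $\tilde a^2$ is a quadratic in $\tau$ with real roots, so $\tilde a''\le0$. With $\mathcal H=\tilde a'/\tilde a$, the bound $\eta\ge-s^2$ gives $|\tilde a''/\tilde a|\le-\mathcal H'/2$. Before the exit $E$ is constant, so integrating Eq.~(\ref{inside}) yields
\begin{equation}\label{sharpbound}
|\ln(\mathcal A/A)|\le\frac{f_1}{2f}.
\end{equation}
Modes with $f_1/A\ll f\ll f_1$ enter while $\tilde a^2\propto\tau$. They have $h\simeq J_0(k\tau)$, which gives the familiar stiff slope
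\begin{equation}\label{edge}
\mathcal A\simeq\frac4\pi\,A\,\frac f{f_1}.
\end{equation}

The upper edge carries a signature of the attractor, which we compute to first order in the deviation from it. Take $\vartheta=0$ and $f_1\ll f\ll f_i$, so that $\xi=k\tau$. By Eq.~(\ref{sigma}),
\begin{equation}
\ln(\Phi/\Phi_P)={\rm Re}\left[c\,(a/a_i)^\sigma\right]+c'a_i/a,
\end{equation}
where $c$ and $c'$ are set by the initial data. The function $v=\tau h$ obeys
\begin{equation}
(v'^2+k^2v^2)'=-2(\ln\Phi)'\,v'\,(v'-v/\tau),
\end{equation}
and at late times $\mathcal A=(\Phi/\Phi_r)(v'^2+k^2v^2)$. We insert the unperturbed solution $v=\sin\xi/k$. A term $\xi^\nu$ in $\ln\Phi$, with $-2<{\rm Re}\,\nu<0$, then changes $\ln\mathcal A$ by
\begin{equation}
Q(\nu)=-\nu\int_0^\infty\xi^{\nu-1}\left(1+\cos2\xi-\frac{\sin2\xi}\xi\right)d\xi
=2^{-\nu}\cos\left(\frac{\pi\nu}2\right)\frac{\Gamma(2+\nu)}{1-\nu}.
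\end{equation}
The integral is the sum of the Mellin transforms of $\cos2\xi-1$ and $2-\sin2\xi/\xi$.

Since $Q(-1)=0$, the term $c'$ drops out. With $\omega=\sqrt{15}/2$, one has $|\cos(\pi\sigma/2)|^2=\frac12\cosh\pi\omega$, $|\Gamma(2+\sigma)|^2=4\pi/\cosh\pi\omega$ and $|1-\sigma|^2=6$. Hence $|Q(\sigma)|^2=2\pi/3$, and to this order
\begin{equation}\label{ripple}
\ln\frac{\mathcal A}A=\sqrt{\frac{2\pi}3}\;|c|\left(\frac f{f_i}\right)^{1/2}\cos\left(\frac{\sqrt{15}}2\ln\frac f{f_i}+{\rm const}\right).
\end{equation}
The ripples repeat each time the frequency changes by a factor $e^{4\pi/\sqrt{15}}\simeq26$, for every $\delta$ and $A$. By contrast, the radiation scaling solution of Einstein gravity with scalar fraction $1-1/A$ has eigenvalues $-\frac12[1\pm\sqrt{1-16/A}\,]$ \cite{CLW}. It does not oscillate when $A\ge16$.

Let us finally put numbers into the model (\ref{example}), with an abrupt exit. We choose
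\begin{equation}
\delta=4\times10^{-3},\qquad\Phi_r=\tfrac12,\qquad B=10^7,\qquad R_c=0.04\,{\rm GeV}^4/M_p^2 ,
\end{equation}
and let the plateau last from $T_i=5\times10^{13}$ GeV to $T_1=5\times10^5$ GeV. This $R_c$ places the step above the Ricci curvature of neutron star interiors. For $g_*=106.75$ we have $f\simeq2.65\times10^{-8}\,\Phi_r^{-1/2}(T/{\rm GeV})$ Hz, so
\begin{equation}
A\simeq5\times10^5,\qquad f_1\simeq0.02\ {\rm Hz},\qquad f_i\simeq2\times10^6\ {\rm Hz}.
\end{equation}

By Eq.~(\ref{sharp}), and neglecting the change in $g_*$, $\Phi$ falls through $1$ at $a\simeq10^6a_1$, that is at $T\simeq0.5$ GeV. At that time $\vartheta\simeq0.03$, so the corrections to Eq.~(\ref{sharp}) are below one percent. Once $\Phi$ is below $1$, the curvature in Eq.~(\ref{example}) is at the dark energy scale. The same estimates then continue to hold with $R_c$ replaced by that scale, and $\Phi$ relaxes towards $\Phi_r$.

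The value $\Phi_r=1/2$ is chosen with the real plasma in mind. Its $a^4\rho_r$ grows by $(106.75/10.75)^{1/3}\simeq2.15$ before nucleosynthesis. By Eq.~(\ref{eqPhi}), this lifts $\Phi$ to about $1$ and brings $H(T)$ to about its standard value.

For $r=3\times10^{-3}$ we have $\mathcal P_h\simeq6\times10^{-12}$. Equations (\ref{today}), (\ref{sharpbound}) and (\ref{edge}) then give
\begin{equation}
h_0^2\Omega_{\rm gw}\simeq2\times10^{-12}\quad(0.1\ {\rm Hz}\lesssim f\lesssim1\ {\rm kHz}),\qquad
h_0^2\Omega_{\rm gw}\simeq4\times10^{-13}\quad(f=3\ {\rm mHz}).
\end{equation}
The design sensitivities, without foregrounds, are of order $10^{-13}$ for LISA and the Einstein Telescope and $10^{-16}$ for DECIGO \cite{Schmitz}. The signal lies above them and far below the LIGO--Virgo limit $\Omega_{\rm gw}\le5.8\times10^{-9}$ \cite{LVK}. The plateau contributes only $\Delta N_{\rm eff}\sim10^{-5}$ to dark radiation.

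Scalar fluctuations are amplified too, as Er\"oncel et al.\ \cite{Eroncel} stressed for kination. We have not solved the two-field scalar perturbations, and give only an estimate. A single scalar with equation of state $1/3$ carries a fraction $\frac23\mathcal P_\zeta$ of its energy in fluctuations per logarithmic interval, where $\mathcal P_\zeta$ is the curvature spectrum. Applied here, this suggests
\begin{equation}
\Delta N_{\rm eff}\sim2.9\times\tfrac23\,A\,\mathcal P_\zeta\ln(f_i/f_1)\sim0.04
\end{equation}
for $\mathcal P_\zeta=2\times10^{-9}$. That is below the bound $0.34$ used in Ref.~\cite{Eroncel}, and it indicates a practical limit of a few times $10^6$ on $A$.

\section{Conclusions and Discussion}

The flat amplification proposed in Ref.~\cite{source} does not occur for the function $F(R)$ considered there, but it does occur in a well-defined class of stable $F(R)$ theories. When $F_R$ can vary widely at small curvature, the expansion is locked to $a\propto t^{1/2}$, and the energy of the scalar is absorbed by the Planck mass. For any exponential slope, $F_R$ settles at $\Phi_r+4/\delta^2$, and it returns to $\Phi_r$ after the potential ends. The spectrum is raised by the ratio of these two values, with the uniform error bound (\ref{main}). The required scalar differs from that of Ref.~\cite{source}: its kinetic energy is twice its potential energy on the plateau, and it is purely kinetic only afterwards.

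Results 1 and 2 concern the classical homogeneous background and its linear tensor modes, and several matters lie outside them. The step in $F_R$ and the end of the potential are phenomenological choices. The step also creates a second de Sitter minimum near the top of the window, which our solutions avoid by leaving the step while $H^2\gg R_c$. We have not modelled reheating, so the data at $a_i$ are inputs, and $\Phi_r$ must lie in a range of order one for the solution to end in the low-curvature regime. The final capture of the scalaron at $F_R=1$ is the same problem as in other screened theories \cite{ABS,Erickcek}, and we have not analysed it. The dark radiation from scalar modes has only been estimated.

The mechanism predicts a linear rise that turns into a flat plateau, with ripples of fixed logarithmic period towards its upper end. If $f_i$ is within a few decades of an observed band, these ripples could distinguish it from a tuned exponential potential in Einstein gravity. It also shows that a strongly amplified inflationary background need not imply a strongly modified expansion rate before nucleosynthesis.

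\end{document}
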